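\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathtt{Act}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\ff}{\mathbf{ff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\nil}{\mathtt{0}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\nL}{\nu\mathcal{L}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\NC}{\mathsf{NC}^1}
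\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\US}{\mathsf{US}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}

\title{Deciding characteristic formulae with recursion\\ and over every set of actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula is characteristic for a process when its models are exactly the processes above that process in a given behavioural preorder. Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir studied the complexity of recognizing such formulae in the logics of the branching-time spectrum. Their results concern formulae without recursion, and their lower bounds need at least two actions.

This paper removes both restrictions. For the logics with greatest fixed points, we prove matching upper and lower bounds for each of their preorders and every set of actions: the problem is complete for P, US or EXP. Without recursion and with one action, it is in P for 2-nested simulation, US-complete for 3-nested simulation, and PSPACE-complete from 4-nested simulation onwards. We also improve the known polynomial-time bounds for simulation, complete simulation and ready simulation, over a fixed set of actions, to NC$^1$-completeness.
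\end{abstract}

\section{Introduction}

Each simulation-based preorder in van Glabbeek's spectrum~\cite{vG01} is captured by a fragment of Hennessy-Milner logic~\cite{HM85}: one process lies below another exactly when the second satisfies all the formulae of the fragment that the first satisfies. A \emph{characteristic formula} for a process $p$ condenses this information into one formula, whose models are the processes above $p$~\cite{GS86,SI94}. For such a specification, model checking and preorder checking are the same task. Without recursion, the characteristic formulae are the satisfiable and prime ones~\cite{BL92,ADFI19}.

How hard is it to recognize them? For bisimilarity, the problem is $\PSPACE$-complete, and $\EXP$-complete in the presence of fixed points~\cite{Ach18,AAFI20}. Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir~\cite{AACI} treated the rest of the branching-time spectrum. They gave polynomial-time algorithms for simulation ($S$), for complete simulation ($CS$), and for ready simulation ($RS$) over a fixed set of actions. They proved $\US$-hardness for $RS$ with unboundedly many actions. With at least two actions, they obtained $\US$-hardness for trace simulation ($TS$) and 2-nested simulation ($2S$), and $\PSPACE$-completeness for $n$-nested simulation ($nS$) when $n\ge3$.

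The formulae in that study have no recursion, so they can only characterize loop-free processes. Its concluding section asks what happens when greatest fixed points are added, and whether the results persist over a single action. It also gives no lower bound in the polynomial-time cases.

\paragraph{Our contributions.}
We answer both questions and determine the exact complexity of the polynomial-time cases over each fixed set of actions.
\begin{itemize}
\item With greatest fixed points, the problem is $\cP$-complete for $S$, $CS$ and $RS$, except that it is $\US$-complete for $RS$ when the actions are part of the input. With at least two actions, it is $\EXP$-complete for $TS$ and for every $nS$, $n\ge2$.
\item With one action, hardness starts one level of nesting later. The problem is in $\cP$ for $TS$ and $2S$, even with recursion. Without recursion, it is $\US$-complete for $3S$ and $\PSPACE$-complete for $n\ge4$. With recursion, it is $\EXP$-complete for $n\ge3$.
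\item Without recursion and over a fixed set of actions, the problem is $\NC$-complete for $S$, $CS$ and $RS$. It is also solvable in quadratic time; the bound for $S$ in~\cite{AACI} is cubic.
\end{itemize}
The polynomial-time algorithms and the games in~\cite{AACI} check that any two models have a common lower bound that is a model. We instead compute one candidate for the least model and test it. This method is not affected by loops.

Several ingredients come from earlier work. We view the preorders as constrained simulations~\cite{FGPR13}, and we prune redundant transitions as in~\cite{BG03}. Definition~\ref{def:W} adapts the sequent rules of~\cite{AACI}, with one formula on the left instead of two. Formulae with a single colour play the role of their saturated formulae, and Lemma~\ref{lem:closed}(b) is close to a step in the analysis of their primality game. The lower bounds use an encoding of alternating machines in the style of~\cite{FL79}, and depth markers as in variable-free modal logic~\cite{CR03}.

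\section{Preliminaries}

\subsection{Processes and behavioural relations}

A \emph{process} is a state of a finite labelled transition system (LTS) over a finite, non-empty set $\act$. Loops are allowed, so $\dep(p)$, the supremum of the lengths of the traces of $p$, may be $\infty$. We write $\sum_i a_i.p_i$ for a fresh state with the indicated transitions, $\nil$ for the empty sum, and $p+q$ for a fresh state with the transitions of $p$ and $q$. For a word $w$, the process $w.\nil$ is a path labelled by $w$.

A relation $R$ is a \emph{simulation} if $p\,R\,q$ and $p\tr{a}p'$ imply $q\tr{a}q'$ for some $q'$ with $p'\,R\,q'$.

\begin{defi}
The preorder $\lesssim_X$ is the largest simulation contained in the equivalence $\approx_X$, and $\equiv_X$ is its kernel. Here $p\approx_X q$ always holds for $X=S=1S$. It means that both or neither are deadlocked for $CS$, that they have the same initial actions for $RS$, that they have the same traces for $TS$, and that $p\equiv_{(n-1)S}q$ for $nS$, $n\ge2$. The \emph{colour} $\col(p)$ is the $\approx_X$-class of $p$.
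\end{defi}

We abbreviate $\lesssim_{nS}$ and $\equiv_{nS}$ to $\lesssim_n$ and $\equiv_n$, and let $\equiv_0$ be the universal relation. The words `below', `above' and `least' refer to $\lesssim_X$. The preorders are preserved by prefixing and sums, and $a.p+a.q\equiv_X a.q$ whenever $p\lesssim_X q$. The relations $\lesssim_n$ decrease with $n$, and each is decidable in polynomial time.

With one action, $p\lesssim_S q$ iff $\dep(p)\le\dep(q)$. In that case $\lesssim_{TS}$ and $\lesssim_{2S}$ coincide, and their colours are the depths.

\subsection{Modal logics with greatest fixed points}

A \emph{formula} is a finite set $V$ of variables with a root $\varphi\in V$ and one equation for each variable. A right-hand side is one of
\[
\true,\quad \ff,\quad y\wedge z,\quad y\vee z,\quad \dia{a}y\ \text{(a \emph{diamond})},\quad [a]y\ \text{(a \emph{box})},
\]
where $y,z\in V$. Every variable is reachable from the root, and every cycle of dependencies passes through a modality. The meaning of the variables is the greatest solution of the equations. We identify a variable with its right-hand side, and the formula with its root. We put $N=|V|$.

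A variable is at the \emph{top level} of $u$ if it is reached from $u$ through zero or more conjunctions and disjunctions. The \emph{type} $\tp(p)$ is the set of variables that $p$ satisfies; it is computable in polynomial time. Subsets of $V$ are read as conjunctions.

\begin{defi}
The logic $\nL_S$ has no boxes. The logic $\nL_{CS}$ adds to it a primitive constant $\zero$, meaning $\bigwedge_a[a]\ff$, and $\nL_{RS}$ adds to it the boxes $[a]\ff$. In $\nL_{nS}$, the modalities along each path from the root form at most $n$ alternating blocks, starting with a possibly empty block of diamonds. The logic $\nL_{TS}$ consists of the formulae of $\nL_{2S}$ in which no disjunction is reachable from a box.
\end{defi}

These logics contain the usual characteristic declarations of finite processes; see~\cite{AI12} for $nS$. For $TS$, the traces are bounded by the equations $Y_\emptyset=\ff$ and $Y_P=\bigwedge_a[a]Y_{P'}$, where $P\neq\emptyset$ is a set of states and $P'$ is its set of $a$-successors.

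An \emph{explicit} formula has no recursion and is written as a string. It has one variable for each occurrence of a subformula. The logic $\mL_X$ of~\cite{AACI}, in negation normal form, consists of the explicit formulae of $\nL_X$; for $TS$, a box is applied there only to a box or to $\ff$. We use the modal characterization~\cite{vG01,GV92,FGPR13}: $p\lesssim_X q$ iff $q$ satisfies every formula of $\mL_X$ that $p$ satisfies.

A \emph{$j$-variant} of $p$ is obtained by unfolding $p$ into a tree down to depth $j$ and replacing the nodes at depth $j$ with arbitrary processes. Replacing them all with $\nil$ gives the \emph{truncation} at depth $j$. A $j$-variant agrees with $p$ on explicit formulae of modal depth at most $j$.

\begin{lem}\label{lem:basic}
Let $x$ be a variable of a formula in $\nL_X$.
\begin{enumerate}[(a)]
\item If $p\models x$ and $p\lesssim_X q$, then $q\models x$.
\item If $X=nS$, $x$ is a box, $q\models x$ and $p\lesssim_{n-1}q$, then $p\models x$.
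\item Each of $p\not\models x$, $p\not\lesssim_X q$ and $q\not\lesssim_X p$, if true, remains true for all $j$-variants of $p$ when $j$ is large enough.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x^j$ be the $j$-fold unfolding of $x$, with $\true$ for the remaining variables. A process satisfies $x$ iff it satisfies every $x^j$. Each $x^j$ is equivalent to a formula of $\mL_X$ and, in case (b), to the negation of a formula of $\mL_{(n-1)S}$. The three claims now follow from the modal characterization.
\end{proof}

\begin{defi}
A formula $\varphi\in\nL_X$ is \emph{characteristic within $\nL_X$} if its models are exactly the processes above some process. By Lemma~\ref{lem:basic}(a), this means that $\varphi$ has a least model.
\end{defi}

\begin{rem}
For explicit formulae, this agrees with the definition in~\cite{AACI}, which ranges over loop-free processes. A least model is simulated by its truncation at the modal depth of $\varphi$, so it is loop-free. Conversely, a least loop-free model is below all sufficiently deep truncations of any model $q$. It is therefore below $q$, by Lemma~\ref{lem:basic}(c).
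\end{rem}

A transition $p\tr{a}p'$ is \emph{maximal} if no $a$-successor of $p$ is strictly above $p'$. \emph{Pruning} deletes all other transitions from the LTS, and turns $p$ into $p^-$.

\begin{lem}\label{lem:prune}
\textup{(a)} $p^-\equiv_X p$. \textup{(b)} If $p\equiv_X q$, then every maximal transition $p\tr{a}p'$ is matched by a maximal transition $q\tr{a}q'$ with $p'\equiv_X q'$. Hence $p^-$ and $q^-$ are bisimilar.
\end{lem}
\begin{proof}
(a) Follow the pruned LTS for $j$ steps and the original one afterwards. The result is a $j$-variant of $p^-$, and it is equivalent to $p$ by induction on $j$. Apply Lemma~\ref{lem:basic}(c).

(b) There are maximal transitions $q\tr{a}q'$ and $p\tr{a}p''$ with $p'\lesssim_X q'\lesssim_X p''$. Maximality gives $p''\lesssim_X p'$.
\end{proof}

\subsection{Complexity classes}

A language is in $\US$ if some nondeterministic polynomial-time machine has exactly one accepting path precisely on its members. Unique satisfiability of Boolean formulae is $\US$-complete~\cite{BG82}. The class $\NC$ is taken to be DLOGTIME-uniform. Evaluating Boolean sentences is $\NC$-complete~\cite{Bus87}. The following tasks can be performed in $\NC$:
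\begin{itemize}
\item evaluating a term over a fixed finite algebra~\cite{Loh01};
\item converting between the term and the ancestor relation of a tree~\cite{EJT12};
\item deciding simulation between edge-labelled trees given as terms~\cite{GGL18}.
\end{itemize}
Hardness refers to $\mathsf{AC}^0$ reductions for $\NC$, logspace reductions for $\cP$, and polynomial-time many-one reductions otherwise.

\section{An overview of our results}

\begin{thm}\label{thm:main}
For every fixed $\act$, the complexity of deciding characteristic formulae is as shown in Table~\ref{tab}. If $\act$ is part of the input, the last row remains valid, except that the problem is $\US$-complete for $\nL_{RS}$.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $S$, $CS$, $RS$ & $TS$, $2S$ & $3S$ & $nS$, $n\ge4$\\ \hline
$\mL_X$, $|\act|=1$ & $\NC$ & in $\cP$ & $\US$ & $\PSPACE$\\ \hline
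$\mL_X$, $|\act|\ge2$ & $\NC$ & $\US$-hard$^\dagger$ & $\PSPACE^\dagger$ & $\PSPACE^\dagger$\\ \hline
$\nL_X$, $|\act|=1$ & $\cP$ & $\cP$ & $\EXP$ & $\EXP$\\ \hline
$\nL_X$, $|\act|\ge2$ & $\cP$ & $\EXP$ & $\EXP$ & $\EXP$\\ \hline
\end{tabular}
\caption{Deciding characteristic formulae. The name of a class on its own stands for completeness. Entries marked $\dagger$ are from~\cite{AACI}.}
\label{tab}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:easy} proves the entries involving $\NC$ and $\cP$, and the result on $\nL_{RS}$ with an unbounded action set. Section~\ref{sec:hard} proves the entries involving $\EXP$ and $\PSPACE$. Section~\ref{sec:three} treats $\mL_{3S}$ with one action. Section~\ref{sec:kernel} draws consequences for the nested simulation equivalences.

\section{The complexity of the problem for the tractable logics}\label{sec:easy}

In this section, either $X\in\{S,CS,RS\}$, or $X=2S$ and $|\act|=1$. The latter case also covers $TS$ with one action.

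\subsection{Colours}

We order the colours and define a partial operation $c/a$ as follows.
\begin{itemize}
\item For $S$, there is one colour $c$, and $c/a=c$.
\item For $CS$, we have $\mathit{dead}<\mathit{live}$ and $\mathit{live}/a=\mathit{live}$, while $\mathit{dead}/a$ is undefined.
\item For $RS$, the colours are the subsets of $\act$ under inclusion. We put $c/a=\act$ if $a\in c$, and leave it undefined otherwise.
\item For $2S$, the colours are $0<1<\dots<\infty$. We put $c/a=c-1$ for $c>0$, with $\infty-1=\infty$.
\end{itemize}
Let $\down c$ be the set of processes of colour at most $c$. Then $p\in\down c$ iff, for every $p\tr{a}p'$, the colour $c/a$ is defined and $p'\in\down(c/a)$.

Call $\true$, $\ff$, $\zero$ and the boxes \emph{atoms}. The truth of an atom depends only on the colour, and an atom that holds at $c$ holds throughout $\down c$. For $2S$, this is Lemma~\ref{lem:basic}(b).

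Let $\Col(u)$ be the set of colours of the models of $u$. For a diamond $x=\dia{a}y$, put $\nx(c,x)=c'$ if $c/a$ is defined and $c'$ is the only member of $\Col(y)$ with $c'\le c/a$. Otherwise $\nx(c,x)$ is undefined.

\begin{lem}\label{lem:col}
The sets $\Col(u)$ can be determined in polynomial time, provided that $\act$ is fixed when $X=RS$. For $2S$, each $\Col(u)$ contains all or none of the finite colours $k\ge2N$.
\end{lem}
\begin{proof}
For $S$, $CS$ and $RS$, take a state $s_c$ for each colour, with $s_c\tr{a}s_{c'}$ iff $c'\le c/a$. Then $s_c$ has colour $c$, and the pairs $(p,s_{\col(p)})$ form a simulation. So $c\in\Col(u)$ iff $s_c\models u$.

For $2S$ and finite $k$, the same holds with $s_k=\sum_{j<k}a.s_j$. The type of $s_k$ is a function of the pair $\bigl(\bigcup_{j<k}\tp(s_j),\bigcap_{j<k}\tp(s_j)\bigr)$. Each such pair determines the next, and the pair changes at most $2N$ times. So $\tp(s_k)$ is constant for $k\ge2N$. Finally, every process of infinite depth is below a state whose successors are itself and $s_0,\dots,s_k$, for some $k\ge2N$. The type of that state does not depend on $k$.
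\end{proof}

For $2S$, all values of $\nx$ therefore lie in $\{0,\dots,2N,\infty\}$. So does the member of $\Col(\varphi)$ if it is unique. The algorithm will use only these colours.

\subsection{An approximation of entailment}

Define $\|u\|_c\subseteq\down c$ by induction on the top level of $u$. For an atom, it is $\down c$ if the atom holds at $c$, and empty otherwise. For a diamond, it is the set of its models in $\down c$. Conjunction and disjunction are read as intersection and union. By induction:
\begin{itemize}
\item every member of $\|u\|_c$ satisfies $u$, and every model of $u$ of colour $c$ is a member;
\item if $p\in\|u\|_c$ and $q\in\down c$, then $p+q\in\|u\|_c$.
\end{itemize}
We say that $(u,c)$ \emph{forces} $(a,m)$ if every member of $\|u\|_c$ has an $a$-successor above $m$.

\begin{lem}\label{lem:force}
Let $x=\dia{b}y$ and $c\in\Col(x)$, and suppose that $(x,c)$ forces $(a,m)$. Then $b=a$ and $\nx(c,x)=\col(m)$. Moreover, $m$ is below all models of $y$ in $\down(c/a)$, and in particular below all members of $\|y\|_{\col(m)}$.
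\end{lem}
\begin{proof}
The set of models of $y$ in $\down(c/b)$ is non-empty. For each of its members $p$, we have $b.p\in\|x\|_c$. Hence $b=a$ and $m\lesssim_X p$, so $\col(p)=\col(m)$.
\end{proof}

\begin{defi}\label{def:W}
Let $W$ be the largest set of triples $(u,v,c)$, with $u,v\in V$ and $c$ a colour, each of which meets the following conditions.
\begin{enumerate}
\item If $v$ is an atom, then it holds at $c$.
\item If $v$ is $y\wedge z$ (respectively, $y\vee z$), then both (respectively, at least one) of $(u,y,c)$ and $(u,z,c)$ are in $W$.
\item If $v=\dia{a}y$ and $c\in\Col(u)$, then $u$ is not an atom, and:
\begin{itemize}
\item if $u$ is $u_1\vee u_2$ (respectively, $u_1\wedge u_2$), then both (respectively, at least one) of $(u_1,v,c)$ and $(u_2,v,c)$ are in $W$;
\item if $u=\dia{b}u'$, then $b=a$, $\nx(c,u)$ is defined, and $(u',y,\nx(c,u))\in W$.
\end{itemize}
\end{enumerate}
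\end{defi}

The set $W$ is sound for entailment, and it is complete when a single process lies between the two formulae.

\begin{lem}\label{lem:W}
\begin{enumerate}[(a)]
\item If $(u,v,c)\in W$, then every model of $u$ of colour $c$ satisfies $v$.
\item If some model of $v$ of colour $c$ is below all members of $\|u\|_c$, then $(u,v,c)\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Enlarge the meaning of each $v$ by all $p$ such that $p\models u$ and $(u,v,\col(p))\in W$ for some $u$. It suffices to show that the result is a post-fixed point of the equations. This is immediate unless $v=\dia{a}y$. In that case, put $c=\col(p)$. By induction on the top level of $u$, clause 3 yields a diamond $x=\dia{a}u'$ with $p\models x$ and $(u',y,\nx(c,x))\in W$. Some $a$-successor of $p$ satisfies $u'$. Its colour must be $\nx(c,x)$, so it lies in the enlarged meaning of $y$.

(b) Consider the triples that meet the hypothesis, together with the triples $(u,\dia{a}y,c)$ for which $(u,c)$ forces $(a,m)$ for some $m\models y$. We check that this set meets the three conditions. Clauses 1 and 2 are clear. A triple of the first kind whose second component is a diamond is also of the second kind.

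So let $(u,c)$ force $(a,m)$, with $m\models y$ and $c\in\Col(u)$. If $u$ were an atom, then $\nil\in\|u\|_c$, which is impossible. If $u$ is a disjunction, then both disjuncts force $(a,m)$. If $u$ is a conjunction, then one conjunct does, since the sum of two counterexamples would be a counterexample for $u$. If $u=\dia{b}u'$, then Lemma~\ref{lem:force} shows that $b=a$ and that $(u',y,\nx(c,u))$ is of the first kind.
\end{proof}

\subsection{The algorithm}

On input $\varphi$, algorithm $\mathtt{Least}$ proceeds as follows.
\begin{enumerate}
\item Reject unless $\Col(\varphi)$ is a singleton $\{c_0\}$.
\item Build the LTS $M$ generated from the root $(\varphi,c_0)$ by the transitions $(u,c)\tr{a}(y,\nx(c,x))$. Here $x=\dia{a}y$ is at the top level of $u$, $\nx(c,x)$ is defined, and $(u,x,c)\in W$. The \emph{label} of $(u,c)$ is $c$.
\item Prune $M$ with respect to the largest simulation that relates only states with equal labels. Let $M^-$ be the part that is still reachable from the root.
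\item Accept iff the colour of each state of $M^-$ equals its label and the root of $M^-$ satisfies $\varphi$.
\end{enumerate}

\begin{prop}\label{prop:least}
$\mathtt{Least}$ accepts iff $\varphi$ is characteristic. If $m$ is a least model of $\varphi$, then the root of $M^-$ is bisimilar to $m^-$.
\end{prop}
\begin{proof}
Label ordinary processes with their colours. By Lemma~\ref{lem:W}(a), the pairs $((u,c),p)$ with $p\models u$ and $\col(p)=c$ form a simulation that respects labels. So, if the algorithm accepts, the root of $M^-$ is a least model.

Conversely, let $m$ be a least model. Call $(u,c)$ \emph{exact for} $q$ if $q$ has colour $c$ and is a least member of $\|u\|_c$. The root is exact for $m$. We claim that, if $(u,c)$ is exact for $q$ and $q\tr{a}q'$ is maximal, then some $a$-successor of $(u,c)$ is exact for $q'$.

Let $G$ be the set of diamonds at the top level of $u$ that $q$ satisfies. Suppose that, for each $x\in G$, some $p_x\in\|x\|_c$ has no $a$-successor above $q'$. The sum of the $p_x$ lies in $\down c$ and satisfies $G$, so it belongs to $\|u\|_c$. It is not above $q$, a contradiction. Hence $(x,c)$ forces $(a,q')$ for some $x\in G$.

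By Lemma~\ref{lem:force}, $x=\dia{a}y$ and $\nx(c,x)=\col(q')$. Some $a$-successor of $q$ satisfies $y$. By the same lemma it is above $q'$, and by maximality it is equivalent to $q'$. So $q'\models y$, and $(y,\col(q'))$ is exact for $q'$. Lemma~\ref{lem:W}(b), applied to $q$, gives $(u,x,c)\in W$. This proves the claim.

By the claim, the pairs $(r,(u,c))$ such that $(u,c)$ is exact for some process above $r$ form a simulation that respects labels. Thus $m$ and the root of $M$ simulate each other with labels. The proof of Lemma~\ref{lem:prune}(b) gives a bisimulation between $m^-$ and $M^-$ that respects labels. By Lemma~\ref{lem:prune}(a), pruning changes neither the colours nor the types of the states of $m$. So the algorithm accepts.
\end{proof}

\begin{thm}\label{thm:P}
For fixed $\act$, deciding characteristic formulae is $\cP$-complete within $\nL_S$, $\nL_{CS}$ and $\nL_{RS}$. The same holds within $\nL_{TS}$ and $\nL_{2S}$ when $|\act|=1$. For $S$ and $CS$, the set $\act$ may be part of the input.
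\end{thm}
\begin{proof}
By Lemma~\ref{lem:col}, only polynomially many triples are needed. So $W$ can be computed by iterated deletion, and $\mathtt{Least}$ runs in polynomial time. For hardness, read a monotone circuit with constant inputs as a formula $\theta$. Let $\zeta$ be $\true$ for $S$, and $\zero$ otherwise. Then $\theta\wedge\zeta$ is characteristic iff the circuit evaluates to true.
\end{proof}

\subsection{Explicit formulae}

\begin{thm}\label{thm:NC}
For fixed $\act$, deciding characteristic formulae within $\mL_S$, $\mL_{CS}$ or $\mL_{RS}$ is $\NC$-complete. It can also be done in time $O(N^2)$.
\end{thm}
\begin{proof}
Hardness follows as in Theorem~\ref{thm:P}, with a Boolean sentence for $\theta$. For these three logics, the value of $\nx(c,x)$, when defined, depends only on $x$. So $M$ is a tree with at most $N$ states. There are $O(N^2)$ triples, each depending on at most two others. Simulation and model checking on $M$ also take quadratic time.

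We now implement each step in $\NC$. By the proof of Lemma~\ref{lem:col}, the sets $\Col(u)$ are the values of the subterms in a fixed finite algebra.

To decide whether $(u_0,v_0,c)\in W$, consider the pairs $(u,v)$ of descendants of $u_0$ and $v_0$ in the syntax tree with the following two properties.
\begin{itemize}
\item The paths from $u_0$ to $u$ and from $v_0$ to $v$, without their last nodes, contain equally many diamonds.
\item Either $v$ is a diamond, or $u=u_0$, or $u$ is the argument of a diamond.
\end{itemize}
Definition~\ref{def:W} first descends in $v$ to a diamond, then descends in $u$ to a diamond, and then advances both. These moves arrange the pairs in a tree, whose ancestor relation is the componentwise ancestor relation. The colour attached to $(u,v)$ is $c$ if no diamond has been passed, and is otherwise determined by the last diamond passed on the way to $u$. So we can label every pair with its Boolean gate and delete the proper descendants of the gates that are constants. We then convert the tree into a sentence and evaluate it.

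Given $W$, a state belongs to $M$ iff all the transitions along its path in the syntax tree are present. This yields the ancestor relation of $M$. Pruning needs simulation between subtrees, with the labels of states moved to the incoming edges.

Finally, model checking is another Boolean sentence. Its gates are the pairs $(s,v)$ for which the distance of $s$ from the root of $M^-$ equals the number of diamonds strictly above $v$, again ordered componentwise. We have composed a constant number of $\NC$ stages.
\end{proof}

\subsection{Ready simulation with an unbounded action set}

\begin{thm}
If $\act$ is part of the input, deciding characteristic formulae within $\nL_{RS}$ is $\US$-complete.
\end{thm}
\begin{proof}
Hardness holds already for explicit formulae~\cite{AACI}. For a set $C$ of colours, let $\mathcal P_C$ consist of the processes all of whose reachable states have colours in $C$. Let $\Col_C(u)$ be the set of colours of the models of $u$ in $\mathcal P_C$. It is computed by restricting the LTS of Lemma~\ref{lem:col} to $C$. Let $\mathtt{Least}_C$ be our algorithm with colours restricted to $C$ and with $\Col_C$ in place of $\Col$. It runs in time polynomial in the input and $|C|$.

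Call $C$ \emph{eligible} if $|C|\le2N$ and $\Col_C(\varphi)\ne\emptyset$. Our machine guesses an eligible $C$ as a sorted list. If $\mathtt{Least}_C$ rejects, the machine creates two accepting paths. Otherwise it accepts iff $C$ is the set of labels of $M^-$. If $\varphi$ is unsatisfiable, there is no accepting path.

Suppose that $\varphi$ is satisfiable. Form $C_1$ by choosing $\min(2,|\Col(u)|)$ members of each $\Col(u)$. Assigning $\{s_c\mid c\in\Col(u)\cap C_1\}$ to each $u$ gives a post-fixed point on the restricted LTS. So $\Col_{C_1}(u)=\Col(u)\cap C_1$, and this set is a singleton iff $\Col(u)$ is. Hence $C_1$ is eligible, and $\mathtt{Least}_{C_1}$ agrees with $\mathtt{Least}$. If $\varphi$ is not characteristic, there are thus at least two accepting paths.

Now let $m$ be a least model and let $C$ be eligible. Since $m$ is below a member of $\mathcal P_C$, it lies in $\mathcal P_C$. With $\Col_C$ in place of $\Col$, Lemma~\ref{lem:W}(a) still holds for models in $\mathcal P_C$. Lemma~\ref{lem:W}(b) still holds for $c\in C$. Indeed, $\Col_C(u)\subseteq\Col(u)$, and if $c\in\Col_C(x)$ and the original $\nx(c,x)$ is defined, then the new one has the same value. So the second half of the proof of Proposition~\ref{prop:least} applies: $\mathtt{Least}_C$ accepts, and $M^-$ is bisimilar to $m^-$.

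The labels of $M^-$ therefore form the set $C_0$ of colours reachable in $m^-$, whatever $C$ is. This set is eligible, because $M$ has at most $N$ states and $m^-\in\mathcal P_{C_0}$. Hence exactly one path accepts.
\end{proof}

\section{The complexity of the problem for trace and nested simulation}\label{sec:hard}

In this section, $X=TS$ or $X=nS$ with $n\ge2$. For the upper bounds, $\act$ may be part of the input.

\subsection{A canonical candidate for the least model}

A set $H\subseteq V$ is \emph{closed} if it does not contain $\ff$, contains both arguments of each of its conjunctions, and contains an argument of each of its disjunctions. Every type is closed. We write $\Box H$ for the set of boxes in $H$, and put $H_a=\{y\mid [a]y\in H\}$. For $x=\dia{a}y$, we put $H/x=\{y\}\cup H_a$.

\begin{lem}\label{lem:closed}
Let $H$ be closed.
\begin{enumerate}[(a)]
\item A process satisfies $H$ iff all its $a$-successors satisfy $H_a$, for every $a$, and each $x=\dia{a}y\in H$ has an $a$-successor satisfying $H/x$.
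\item Suppose that $H$ is satisfiable and that each of its models has an $a$-successor in a set $Z$. Then, for some $x=\dia{a}y\in H$, all models of $H/x$ lie in $Z$.
\item Consider an LTS of closed sets in which $K\tr{a}K'$ implies $K_a\subseteq K'$, and each $\dia{a}y\in K$ has an $a$-successor of $K$ containing $y$. Then every state satisfies all its members.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by induction on the top level. If (b) fails, choose a model of $H/x$ for each diamond $x\in H$, outside $Z$ when the action of $x$ is $a$. Prefix each with the action of $x$ and take the sum. By (a), this is a model of $H$, and it has no $a$-successor in $Z$. In (c), membership defines a post-fixed point.
\end{proof}

Let $\Cn(\Gamma)$ be the set of variables entailed by $\Gamma\subseteq V$.

\begin{defi}
For satisfiable $\varphi$, the LTS $M_\varphi$ is generated from the root $\Cn(\{\varphi\})$ as follows. The $a$-successors of a closed state $H$ are the sets that are maximal under inclusion among the $\Cn(H/x)$ with $x=\dia{a}y\in H$. States that are not closed have no successors. We write $\widehat H$ for the state $H$ viewed as a process. We call $H$ \emph{rigid} if all its models have the same colour.
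\end{defi}

Every state is satisfiable and has at most $N$ transitions. By Lemma~\ref{lem:closed}(a),
\begin{equation}\label{eq:sim}
\{(\widehat H,p)\mid p\models H\}\quad\text{is a simulation.}
\end{equation}
If all states are closed, then $\widehat H\models H$ by Lemma~\ref{lem:closed}(c).

\begin{prop}\label{prop:canon}
A satisfiable $\varphi\in\nL_X$ is characteristic iff all states of $M_\varphi$ are closed and rigid.
\end{prop}
\begin{proof}
($\Leftarrow$) The root satisfies $\varphi$. Since $\widehat H\models H$, rigidity puts the simulation \eqref{eq:sim} inside $\approx_X$. So the root is a least model.

($\Rightarrow$) We show that each state $H$ is the type of a least model of $H$. Such a set is closed and rigid. For the root, this follows from Lemma~\ref{lem:basic}(a).

Let $m$ be a least model of $H=\tp(m)$, and let $H\tr{a}K$. Some $a$-successor $m'$ of $m$ satisfies $K$. Every model of $H$ has an $a$-successor above $m'$. By Lemma~\ref{lem:closed}(b), $m'$ is below all models of $H/x$ for some $x=\dia{a}y\in H$. Hence
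\[
K\subseteq\tp(m')\subseteq\Cn(H/x).
\]
By the maximality of $K$, the three sets are equal. So $m'$ is a least model of $K=\tp(m')$.
\end{proof}

\subsection{A local test for rigidity}

The LTS $M_\varphi$ may be exponentially large, so a subset construction on it would be too expensive. We avoid one by testing the rigidity of all states together. Assume in this subsection that all states are closed.

\begin{defi}
A process $p$ \emph{fits} a state $K$ if $p\models\Box K$ and, when $X=nS$, also $p\equiv_{n-2}\widehat K$. It is \emph{bad} if, for some state $H$ and action $a$, it satisfies $H_a$ but fits no $a$-successor of $H$.
\end{defi}

\begin{lem}\label{lem:rigid}
For $X=nS$, all states are rigid iff no process is bad. For $X=TS$, all states are rigid iff no process of the form $w.\nil$ is bad.
\end{lem}
\begin{proof}
Let $X=nS$. Suppose that all states are rigid and $p\models H_a$. Then $\widehat H+a.p$ satisfies $H$, so $\widehat H+a.p\equiv_{n-1}\widehat H$. Hence $p\lesssim_{n-1}\widehat K$ for some $H\tr{a}K$. By Lemma~\ref{lem:basic}(b), $p$ fits $K$.

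Conversely, suppose that no process is bad. Then fitting is a simulation contained in $\equiv_{n-2}$, so it is contained in $\lesssim_{n-1}$. Thus, if $p\models H$, every transition $p\tr{a}p'$ is matched by some $H\tr{a}K$ with $p'\lesssim_{n-1}\widehat K$.

We prove by induction on $j\le n-1$ that $p\equiv_j\widehat H$ for all states $H$ and all $p\models H$. This is trivial for $j=0$. If it holds for $j-1$, then \eqref{eq:sim} gives $\widehat H\lesssim_j p$, and the matching of transitions gives $p\lesssim_j\widehat H$. The case $j=n-1$ is rigidity.

Let $X=TS$. If all states are rigid and $w.\nil\models H_a$, then $\widehat H+a.w.\nil$ has the same traces as $\widehat H$. So $w.\nil\lesssim_S\widehat K$ for some $H\tr{a}K$, and $w.\nil$ fits $K$.

Conversely, suppose that no $w.\nil$ is bad. By induction on the length of $w$, if $w.\nil\models\Box H$, then $w$ is a trace of $\widehat H$. By Lemma~\ref{lem:basic}(b), this applies to every trace $w$ of a model of $H$. The reverse inclusion of traces follows from \eqref{eq:sim}.
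\end{proof}

\subsection{Upper bounds}

The type of $\sum_i a_i.p_i$ is a monotone, polynomial-time computable function of the types of the $p_i$, given the $a_i$. It is unchanged when summands are deleted, as long as one witness is kept for each true diamond and each false box. At most $N$ summands are needed for this.

Put $H\tr{a}K$ between closed sets iff $H_a\subseteq K$. Repeatedly delete any set that has a diamond $\dia{a}y$ but no $a$-successor containing $y$, as in~\cite{Pra79}. Call the remaining LTS $B$. It contains every type, and Lemma~\ref{lem:closed}(c) applies to it.

The states of $B$ have \emph{level} $0$. A process has level $j+1$ if it has level $j$, or is a sum $\sum_i a_i.p_i$ in which each $p_i$ has level $j$.

\begin{lem}\label{lem:types}
For every $p$ and all large $j$, some $j$-variant of $p$ has level $j$ and type $\tp(p)$. The set of all types is computable in exponential time.
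\end{lem}
\begin{proof}
Replace each node $q$ at depth $j$ with the state $\tp(q)$ of $B$. By monotonicity, the type of this variant contains $\tp(p)$. For large $j$ the two are equal, by Lemma~\ref{lem:basic}(c). So all types are obtained by closing the types of the states of $B$ under sums with at most $N$ summands.
\end{proof}

\begin{thm}\label{thm:upper}
Deciding characteristic formulae is in $\EXP$ within $\nL_{TS}$ and $\nL_{nS}$, $n\ge2$. It is in $\PSPACE$ within $\mL_{nS}$, $n\ge3$.
\end{thm}
\begin{proof}
The set of types determines satisfiability and $\Cn$. So, in exponential time, we can build $M_\varphi$ and check that its states are closed. By Proposition~\ref{prop:canon} and Lemma~\ref{lem:rigid}, it remains to look for a bad process. For $TS$ and $2S$, badness depends only on the type. The types of the processes $w.\nil$ are obtained by closing $\{\tp(\nil)\}$ under prefixing. This settles those two cases.

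Let $n\ge3$. We first reject if, for some $H$ and $a$, there is a type that contains $H_a$ but contains $\Box K$ for no $H\tr{a}K$. After this test, every bad process satisfies $\Box K$ for some state $K$.

A \emph{profile} is a pair $(t,s)$, where $t\subseteq V$ and $s$ is a state of $B$ or a sum of at most $2N$ terms $a.\widehat K$. It \emph{describes} $p$ if $t=\tp(p)$ and $s\equiv_{n-2}p$. A profile that describes $p$ determines whether $p$ is bad.

Let $D_0=\{(\tp(b),b)\mid b\in B\}$. To obtain $D_{j+1}$, take any $r\le2N$ actions $a_i$, profiles $(t_i,s_i)\in D_j$ and states $K_i$ with $s_i\equiv_{n-2}\widehat{K_i}$. Add to $D_j$ the profile $(t,\sum_i a_i.\widehat{K_i})$, where $t$ is the type of a sum with actions $a_i$ and successors of types $t_i$. Since $\equiv_{n-2}$ is a congruence, every profile in $D_j$ describes some process.

Suppose that a bad process exists. By Lemmas~\ref{lem:types} and~\ref{lem:basic}(c), some bad process has a level. Let $j$ be the least level of a bad process. We claim that every process of level $i\le j$ that satisfies some $\Box K$ is described by a member of $D_i$.

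This is clear for $i=0$. Let $p=\sum_l a_l.p_l$ satisfy $\Box K$, with each $p_l$ of level $i-1$. Then $p_l$ satisfies $K_{a_l}$ and is not bad. So it fits some $K_l$ with $K\tr{a_l}K_l$, and by induction it is described in $D_{i-1}$. Keep at most $N$ summands to preserve the type of $p$. Keep at most $N$ more so that each of the transitions $(a_l,K_l)$ of $K$ that occur is still represented. These summands yield a profile in $D_i$ that describes $p$, proving the claim.

So a bad process exists iff one is described in $\bigcup_jD_j$. There are exponentially many profiles. The relation $\equiv_{n-2}$ is computed on an LTS of exponential size, and each stage takes exponential time. This proves membership in $\EXP$.

Now let $\varphi$ be explicit, of modal depth $d$. Satisfiability in Hennessy-Milner logic is in $\PSPACE$~\cite{HM92}. So types, and the states and transitions of $M_\varphi$, can be recognized in polynomial space. Applying \eqref{eq:sim} to truncated models shows that every $\widehat K$ has depth at most $d$.

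The truncation of a bad process at depth $d+1$ is bad. Indeed, it has the same type, and it is either bisimilar to the process or too deep to fit any state. We may therefore run the above argument with $B=\{\nil\}$ and stop at $D_{d+1}$. Membership in $D_{d+1}$, and the relation $\equiv_{n-2}$ between the processes involved, are decided by their defining recursions. These have polynomial depth and use polynomial space for each call.
\end{proof}

\begin{rem}
We have not used the $\PSPACE$ upper bound of~\cite{AACI}, which goes through a game meant to decide whether all models are $\equiv_n$-equivalent. As we read that game, for $n=2$ and $\act=\{a\}$ the verifier loses on $\dia{a}[a]\ff\wedge\dia{a}\dia{a}\true\wedge[a][a][a]\ff$, although all its models are bisimilar. The opponent can open a successor labelled only by $[a][a]\ff$, whose models lie in two simulation classes. Theorem~\ref{thm:upper} proves the bound independently of that game.
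\end{rem}

\subsection{Lower bounds}

\begin{lem}\label{lem:unsat}
For $\psi\in\nL_X$, the formula $\zero\vee\dia{a}\psi$ is characteristic iff $\psi$ is unsatisfiable.
\end{lem}
\begin{proof}
If $\psi$ is unsatisfiable, the formula is characteristic for $\nil$. Otherwise it has a deadlocked model and a model that is not deadlocked. These have different colours.
\end{proof}

\begin{lem}\label{lem:exp}
Satisfiability in $\nL_{TS}$ is $\EXP$-hard when $|\act|\ge2$.
\end{lem}
\begin{proof}
Every language in $\EXP$ is accepted by a polynomial-space alternating machine~\cite{CKS81}. We may assume that all its branches halt within the allotted tape, and that $\delta(q,\sigma)\ne\emptyset$ for each non-halting state $q$ and symbol $\sigma$.

A \emph{letter} $(i,\sigma,\sigma')$ records that cell $i$ is rewritten from $\sigma$ to $\sigma'$. Encode the letters by distinct words of equal length over two actions. A modality indexed by a letter stands for the corresponding sequence of modalities.

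Let $X_{q,i}$ be $\ff$ if $q$ is rejecting or $i$ is off the tape, and otherwise $\true$ if $q$ is accepting. For existential $q$, put
\[
X_{q,i}=\bigvee_\sigma\ \bigvee_{(q',\sigma',e)\in\delta(q,\sigma)}\dia{(i,\sigma,\sigma')}X_{q',i+e}.
\]
For universal $q$, replace the inner disjunction with a conjunction. Also put
\[
Y_{i,\sigma}=\bigwedge_{j\ne i,\ \tau,\tau'}[(j,\tau,\tau')]Y_{i,\sigma}\ \wedge\ \bigwedge_{\tau'}[(i,\sigma,\tau')]Y_{i,\tau'}\ \wedge\ \bigwedge_{\tau\ne\sigma,\ \tau'}[(i,\tau,\tau')]\ff .
\]
To the configuration with state $q$, head position $i$ and tape $\tau_1\tau_2\cdots$, associate the formula $X_{q,i}\wedge\bigwedge_jY_{j,\tau_j}$ of $\nL_{TS}$.

An accepting computation tree, with each edge replaced by the code of its letter, satisfies the formula of its root. Conversely, take a model of the formula of a non-halting configuration. The disjunct $\sigma$ that it satisfies requires a path labelled by some $(i,\sigma,\sigma')$, so $Y_{i,\tau_i}$ forces $\sigma=\tau_i$. Each required path ends in a model of the formula of the corresponding next configuration. By induction on the remaining running time, the configuration is accepting.
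\end{proof}

\begin{lem}\label{lem:one}
Satisfiability in $\nL_{nS}$ over $\{a_1,a_2\}$ reduces to satisfiability in $\nL_{(n+1)S}$ over $\{a\}$. The reduction maps explicit formulae to explicit formulae.
\end{lem}
\begin{proof}
For $\ell=1,2$, let $e_\ell=\dia{a}(\dia{a}^{2\ell}\true\wedge[a]^{2\ell+1}\ff)$. It says that some successor has depth exactly $2\ell$. Replace $\dia{a_\ell}y$ with $\dia{a}(e_\ell\wedge y)$ and $[a_\ell]y$ with $[a](\neg e_\ell\vee y)$, writing $\neg e_\ell$ in negation normal form. This adds at most one block to each path.

Given an LTS over $\{a\}$, derive one over $\{a_1,a_2\}$ by putting $p\tr{a_\ell}p'$ iff $p\tr{a}p'$ and $p'\models e_\ell$. A state satisfies the translated formula iff it satisfies the original one in the derived LTS.

It remains to obtain every process, up to bisimilarity, in a derived LTS. Take states $(p,\ell)$ with $a$-transitions to $a^{2\ell}.\nil$, to $a^6.\nil$, and to $(p',\ell')$ for each $p\tr{a_{\ell'}}p'$. All these states have depth at least $7$, so $(p,\ell)\models e_k$ iff $k=\ell$. The processes $a^2.\nil$, $a^4.\nil$ and $a^6.\nil$ satisfy neither $e_1$ nor $e_2$. Hence $(p,\ell)$ is bisimilar to $p$ in the derived LTS.
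\end{proof}

\begin{thm}\label{thm:complete}
Deciding characteristic formulae is $\EXP$-complete within $\nL_{TS}$ and $\nL_{2S}$ when $|\act|\ge2$, and within $\nL_{nS}$, $n\ge3$, for every $\act$. It is $\PSPACE$-complete within $\mL_{nS}$, $n\ge4$, when $|\act|=1$.
\end{thm}
\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. Lemmas~\ref{lem:unsat}--\ref{lem:one} give $\EXP$-hardness. Satisfiability in $\mL_{3S}$ over two actions is $\PSPACE$-hard~\cite{AACI}, so Lemmas~\ref{lem:unsat} and~\ref{lem:one} give $\PSPACE$-hardness.
\end{proof}

\section{The complexity of the problem for 3-nested simulation with one action}\label{sec:three}

Let $\act=\{a\}$ and $X=3S$, and let $\varphi\in\mL_{3S}$ be explicit. The colours are now the $\equiv_2$-classes. We show that counterexamples to being a lower bound are small, and that the least model can be computed from any model.

A diamond is \emph{inner} if it is in the scope of a box, and \emph{outer} otherwise. An inner diamond contains no box, so it is equivalent to $\ff$ or to $\dia{a}^k\true$, with $k$ at most its modal depth. We find $k$ by model checking paths, and assume from now on that all inner diamonds have the form $\dia{a}^k\true$.

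A finite tree is \emph{reduced} if siblings are always incomparable under $\lesssim_3$. By Lemma~\ref{lem:prune}, each loop-free process is equivalent to a reduced tree, which is unique up to isomorphism. A \emph{homomorphism} is a map that preserves the root and the transitions.

\begin{defi}
A \emph{tableau} is a tree in which each node $t$ carries a set $\Gamma_t\subseteq V$ and a closed set $H^t\supseteq\Gamma_t$. Every member of $H^t$ is at the top level of a member of $\Gamma_t$. The root has $\Gamma_t=\{\varphi\}$. The children of $t$ carry the sets $H^t/x$ as their first component, where $x$ ranges over the outer diamonds of $H^t$ and one inner diamond of $H^t$ of greatest modal depth, if there is any.
\end{defi}

Each outer diamond creates at most one node in the whole tableau. Each node has at most one further child, and the depth is at most $N$. So a tableau has at most $(N+1)^2$ nodes.

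By Lemma~\ref{lem:closed}(a), if $q_{t'}\models\Gamma_{t'}$ for each child $t'$ of $t$, then $\sum_{t'}a.q_{t'}\models\Gamma_t$. In particular, a tableau is itself a model of $\varphi$. Conversely, for each model $q$ there are a tableau and a homomorphism $g$ from it to $q$ with $g(t)\models\Gamma_t$ for all $t$. To build them, let $H^t$ consist of the variables at the top level of $\Gamma_t$ that hold in $g(t)$.

\begin{lem}\label{lem:hom}
A finite tree $m$ is below all models of $\varphi$ iff, for every tableau $T$, there is a homomorphism $h\colon m\to T$ such that each node $s$ is $\equiv_2$-equivalent to all models of $\Gamma_{h(s)}$. A reduced least model has at most $(N+1)^2$ nodes.
\end{lem}
\begin{proof}
($\Leftarrow$) Given a model $q$, take $T$ and $g$ as above. Then $g\circ h$ is a simulation contained in $\equiv_2$.

($\Rightarrow$) We construct $h$ so that each $s$ is below all models of $\Gamma_{h(s)}$. This holds at the root. Let $s'$ be a child of $s$. Suppose that, for every child $t'$ of $h(s)$, some model $q_{t'}$ of $\Gamma_{t'}$ is not above $s'$. Then $\sum_{t'}a.q_{t'}$ is a model of $\Gamma_{h(s)}$ that is not above $s$, a contradiction. So $h(s')$ can be chosen.

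If $m$ is a reduced least model, take $T$ and $g$ for $q=m$. Then $s\lesssim_3 g(h(s))$ for all $s$. Since siblings are incomparable, induction from the root gives $g(h(s))=s$. Hence $h$ is injective.
\end{proof}

\begin{lem}\label{lem:np}
Given $\varphi$ and a finite tree $m$, deciding whether some model of $\varphi$ is not above $m$ is in $\NP$.
\end{lem}
\begin{proof}
Guess a tableau $T$ and a set $F$ of pairs $(s,t)$ of nodes of $m$ and $T$. For each pair, guess a model $q$ of $\Gamma_t$ with $q\not\equiv_2s$. Check bottom-up that every homomorphism from $m$ to $T$ uses a pair in $F$. By Lemma~\ref{lem:hom}, it suffices to show that $q$ can be taken of polynomial size.

Truncating $q$ at depth $\max(N,\dep(s))+1$ preserves both requirements. So let $q$ be a finite tree. Mark its root and the following nodes.
\begin{enumerate}
\item For each member of $\Gamma_t$, follow its satisfaction through conjunctions, true disjuncts and diamonds, stopping at boxes. Mark one witness for each diamond met.
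\item If $q\not\lesssim_2s$ and the two have equal depth, mark a child $q'$ with $q'\not\lesssim_2s'$ for all children $s'$ of $s$. Repeat this step for each pair $(q',s')$. This marks at most one node for each node of $s$.
\item Mark a longest path starting from each node marked so far.
\end{enumerate}
The marked subtree $q_0$ has polynomial size. Each of its nodes has the same depth as in $q$. So it is $\lesssim_2$-below its original, and inherits its boxes by Lemma~\ref{lem:basic}(b). Step 1 now gives $q_0\models\Gamma_t$. If $q\not\lesssim_2s$, then $q_0\not\lesssim_2s$ by step 2. If $s\not\lesssim_2q$, then $s\not\lesssim_2q_0$ because $q_0\lesssim_2q$.
\end{proof}

\begin{lem}\label{lem:extract}
There is a polynomial-time function $f$ such that, whenever $\varphi$ is characteristic and the finite tree $p$ satisfies $\varphi$, the tree $f(\varphi,p)$ is the reduced least model of $\varphi$.
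\end{lem}
\begin{proof}
Let $m$ be that model, and let $C$ be the set of colours of the nodes of $p$. Let $\mathcal P_C$ be the set of processes all of whose reachable states have colours in $C$. Since $m\lesssim_3p$, we have $m\in\mathcal P_C$. For $q\in\mathcal P_C$, obtain $q^*$ by relabelling each transition with the colour of its target. For members of $\mathcal P_C$ of equal colour, $q_1\lesssim_3q_2$ iff $q_1^*\lesssim_Sq_2^*$.

For $c\in C$, let $\mathrm{Max}(c)\subseteq C$ be the set of colours of the $\lesssim_2$-maximal successors of a process of colour $c$. It is well defined by Lemma~\ref{lem:prune}(b). Let $\mathrm{Adm}(c)$ be the set of colours in $C$ that are $\lesssim_2$-below a member of $\mathrm{Max}(c)$. A member of $\mathcal P_C$ has colour $c$ iff the set of colours of its successors lies between $\mathrm{Max}(c)$ and $\mathrm{Adm}(c)$.

We define equations of $\nL_S$ over the action set $C$. For each subformula $\psi$ outside the scope of all boxes, there is a variable $\psi^c$. For a box or a constant, it is the truth value of $\psi$ at colour $c$. The superscript commutes with $\wedge$ and $\vee$. Finally,
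\[
K_c=\bigwedge_{c'\in\mathrm{Max}(c)}\dia{c'}K_{c'},\qquad
(\dia{a}\psi)^c=\bigvee_{c'\in\mathrm{Adm}(c)}\dia{c'}(\psi^{c'}\wedge K_{c'}).
\]
We claim that $r\models\psi^c\wedge K_c$ iff $q^*\lesssim_Sr$ for some model $q\in\mathcal P_C$ of $\psi$ of colour $c$.

From right to left, induction shows that $q^*$ satisfies the formula, and so does $r$. From left to right, induction on the depth of the colour $c$ first shows that $r\models K_c$ yields some $q_c\in\mathcal P_C$ of colour $c$ with $q_c^*\lesssim_Sr$. Now use induction on $\psi$. For a box or a constant, take $q_c$. A disjunction is immediate. For a conjunction, take the sum of the two witnesses, which has colour $c$ and is above both. For a diamond, take $q_c+a.q'$, where $q'$ is the witness for the appropriate successor of $r$.

By the claim, $m^*$ is a $\lesssim_S$-least model of $\varphi^c\wedge K_c$ for $c=\col(p)$. Since $m$ is reduced, equally labelled siblings of $m^*$ are $\lesssim_S$-incomparable. So $\mathtt{Least}$, run for $S$, returns a process bisimilar to $m^*$, by Proposition~\ref{prop:least}. Merging bisimilar states, unfolding and restoring the action $a$ gives $m$. If $\mathtt{Least}$ rejects, or the unfolding exceeds $(N+1)^2$ nodes, we let $f$ return $\nil$.
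\end{proof}

\begin{thm}
For $|\act|=1$, deciding characteristic formulae within $\mL_{3S}$ is $\US$-complete.
\end{thm}
\begin{proof}
Our machine guesses a tree $p$ with at most $(N+1)^2$ nodes, in a canonical encoding up to isomorphism. It checks that $p\models\varphi$ and computes $m=f(\varphi,p)$. It then has one accepting path if $m$ is isomorphic to $p$. It has two more if $m\not\models\varphi$, and two more for each certificate from Lemma~\ref{lem:np} that some model is not above $m$.

If $\varphi$ is unsatisfiable, no path accepts. If it is satisfiable but not characteristic, a tableau provides some $p$, and $m$ is not a least model. So at least two paths accept. If $\varphi$ is characteristic, then, by Lemmas~\ref{lem:hom} and~\ref{lem:extract}, exactly one path accepts: the one that guesses the reduced least model.

For hardness, put $\gamma_0=[a]\ff$ and $\gamma_{i+1}=\dia{a}\true\wedge[a]\gamma_i$. The models of $\gamma_i$ are the processes bisimilar to $a^i.\nil$. Let $\theta$ be a Boolean formula in negation normal form over $x_1,\dots,x_r$. Replace $x_i$ with $\dia{a}\gamma_i$ and $\neg x_i$ with $[a]\bigvee_{j\ne i}\gamma_j$. Then conjoin $[a]\bigvee_{j}\gamma_j$, with $j$ ranging over $1,\dots,r$ throughout.

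The result lies in $\mL_{3S}$. Up to bisimilarity, its models are the processes $\sum_{i\in A}a.a^i.\nil$, where $A$ ranges over the satisfying assignments of $\theta$. Different sets $A$ give different colours, because $\equiv_2$-equivalent processes have successors of the same depths. So the formula is characteristic iff $\theta$ has exactly one satisfying assignment.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Characteristic formulae modulo nested simulation equivalence}\label{sec:kernel}

A formula is \emph{characteristic modulo $\equiv_n$} if its models form a single $\equiv_n$-class.

\begin{cor}
Deciding whether a formula of $\nL_{nS}$ is characteristic modulo $\equiv_n$ is $\EXP$-complete for $n\ge3$, and for $n=2$ when $|\act|\ge2$. For $\mL_{nS}$ with $n\ge4$ and one action, it is $\PSPACE$-complete.
\end{cor}
\begin{proof}
Prune with respect to $\lesssim_n$. By Lemma~\ref{lem:prune}, the pairs $(p^-,q)$ with $p\equiv_nq$ form a simulation contained in $\equiv_n$. So every $\equiv_n$-class has a $\lesssim_{n+1}$-least member. Conversely, if a formula has a $\lesssim_{n+1}$-least model, then all its models are $\equiv_n$-equivalent.

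Hence a formula of $\nL_{nS}$ is characteristic modulo $\equiv_n$ iff it is characteristic within $\nL_{(n+1)S}$, and Theorem~\ref{thm:upper} applies. Lemma~\ref{lem:unsat} also holds modulo $\equiv_n$, with the same proof. So hardness follows as in Theorem~\ref{thm:complete}.
\end{proof}

\section{Conclusions}

With greatest fixed points, we have obtained matching bounds for every preorder studied in~\cite{AACI} and every set of actions. Recursion preserves tractability for simulation, for complete simulation, and for ready simulation with a fixed action set. With two actions, it makes trace simulation as hard as bisimilarity. With one action, hardness begins at 3-nested simulation.

Two entries of Table~\ref{tab}, both for explicit formulae, are not completeness results. For $\mL_{TS}$ and $\mL_{2S}$ with one action, we have proved membership in $\cP$, while the reduction in Theorem~\ref{thm:NC} gives only $\NC$-hardness. We have not revisited those two logics without recursion over two or more actions. The linear-time semantics also lie outside the scope of this paper.

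\begin{thebibliography}{99}\small
\bibitem{AACI} L.~Aceto, A.~Achilleos, A.~Chalki, A.~Ing\'olfsd\'ottir. Deciding characteristic formulae: A journey in the branching-time spectrum. arXiv:2505.22277. Conference versions at CSL 2025 and GandALF 2025.
\bibitem{AAFI20} L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir. The complexity of identifying characteristic formulae. \emph{J. Log. Algebr. Methods Program.} 112, 2020.
\bibitem{ADFI19} L.~Aceto, D.~Della Monica, I.~F\'abregas, A.~Ing\'olfsd\'ottir. When are prime formulae characteristic? \emph{Theor. Comput. Sci.} 777, 2019.
\bibitem{AI12} L.~Aceto, A.~Ing\'olfsd\'ottir. Characteristic formulae for relations with nested fixed points. \emph{FICS}, 2012. arXiv:1202.3497.
\bibitem{Ach18} A.~Achilleos. The completeness problem for modal logic. \emph{LFCS}, 2018.
\bibitem{BG82} A.~Blass, Y.~Gurevich. On the unique satisfiability problem. \emph{Inf. Control} 55, 1982.
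\bibitem{BL92} G.~Boudol, K.~G. Larsen. Graphical versus logical specifications. \emph{Theor. Comput. Sci.} 106, 1992.
\bibitem{Bus87} S.~R. Buss. The Boolean formula value problem is in ALOGTIME. \emph{STOC}, 1987.
\bibitem{BG03} D.~Bustan, O.~Grumberg. Simulation-based minimization. \emph{ACM Trans. Comput. Log.} 4, 2003.
\bibitem{CR03} A.~Chagrov, M.~Rybakov. How many variables does one need to prove PSPACE-hardness of modal logics? \emph{Advances in Modal Logic} 4, 2003.
\bibitem{CKS81} A.~Chandra, D.~Kozen, L.~Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{EJT12} M.~Elberfeld, A.~Jakoby, T.~Tantau. Algorithmic meta theorems for circuit classes of constant and logarithmic depth. \emph{STACS}, 2012.
\bibitem{FL79} M.~Fischer, R.~Ladner. Propositional dynamic logic of regular programs. \emph{J. Comput. Syst. Sci.} 18, 1979.
\bibitem{FGPR13} D.~de Frutos Escrig, C.~Gregorio Rodr\'iguez, M.~Palomino, D.~Romero Hern\'andez. Unifying the linear time-branching time spectrum of strong process semantics. \emph{Log. Methods Comput. Sci.} 9(2), 2013.
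\bibitem{GGL18} M.~Ganardi, S.~G\"oller, M.~Lohrey. The complexity of bisimulation and simulation on finite systems. \emph{Log. Methods Comput. Sci.} 14(4), 2018.
\bibitem{vG01} R.~van Glabbeek. The linear time--branching time spectrum I. In \emph{Handbook of Process Algebra}, Elsevier, 2001.
\bibitem{GS86} S.~Graf, J.~Sifakis. A modal characterization of observational congruence on finite terms of CCS. \emph{Inf. Control} 68, 1986.
\bibitem{GV92} J.~F. Groote, F.~Vaandrager. Structured operational semantics and bisimulation as a congruence. \emph{Inf. Comput.} 100, 1992.
\bibitem{HM92} J.~Halpern, Y.~Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artif. Intell.} 54, 1992.
\bibitem{HM85} M.~Hennessy, R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{J. ACM} 32, 1985.
\bibitem{Loh01} M.~Lohrey. On the parallel complexity of tree automata. \emph{RTA}, 2001.
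\bibitem{Pra79} V.~Pratt. Models of program logics. \emph{FOCS}, 1979.
\bibitem{SI94} B.~Steffen, A.~Ing\'olfsd\'ottir. Characteristic formulae for processes with divergence. \emph{Inf. Comput.} 110, 1994.
\end{thebibliography}

\end{document}
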